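\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\wh}{\widehat}
\newcommand{\Ktop}{K_T^{\mathrm{top}}}

\begin{document}

\title{A short proof of positivity in $T$-equivariant $K$-theory of Kac-Moody flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a symmetrizable Kac-Moody group $G$ over $\bc$, with Weyl group $W$ and simple roots $\alpha_1,\dots,\alpha_r$. Let $X$ be its flag ind-variety, let $T$ be the adjoint torus, and let $R(T)$ be the representation ring of $T$. The equivariant topological $K$-group $\Ktop(X)$ has the Kostant-Kumar `basis' $\{\psi^w\}_{w\in W}$, which is dual to the structure sheaves of the Schubert varieties (cf.\ Definition \ref{psi}). Define $p^w_{u,v}\in R(T)$ by
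\[
\psi^u\cdot\psi^v=\sum_w p^w_{u,v}\,\psi^w .
\]
We give a short proof of the following theorem of Kumar [Ku, Theorem 1.1]. For finite dimensional $G$ it is due to Anderson-Griffeth-Miller [AGM], and it settled a conjecture of Graham-Kumar [GK].

\begin{theorem}\label{main}
For all $u,v,w\in W$,
\[
(-1)^{\ell(u)+\ell(v)+\ell(w)}\,p^w_{u,v}\in\bz_+[e^{-\alpha_1}-1,\dots,e^{-\alpha_r}-1].
\]
\end{theorem}

Taking constant terms gives the non-equivariant statement, which for finite dimensional $G$ is Brion's theorem [B], conjectured by Buch.

\begin{corollary}
The structure constants $p^w_{u,v}(1)$ of $K^{\mathrm{top}}(X)$ satisfy $(-1)^{\ell(u)+\ell(v)+\ell(w)}p^w_{u,v}(1)\ge 0$.
\end{corollary}

The proof in [Ku] represents $\psi^u$ by a coherent sheaf on the thick flag variety and intersects singular varieties. Most of its length goes into controlling these objects. The later papers of Baldwin-Kumar [BaK] and Compton-Kumar [CK] follow the same route, and we know of no other in the Kac-Moody case.

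Here we do not represent $\psi^u$ by a sheaf at all. We resolve the boundary of the finite dimensional variety $C^u\cap C_x$ inside the affine space $C_x$, where $C_x$ is a Schubert cell and $C^u$ is an opposite cell. This defines an element $\eta^u(x)\in R(T)$. Resolution commutes with smooth morphisms, so these local resolutions assemble into one smooth variety, with a normal crossing divisor, lying over a representation of $T$ (Section \ref{seca}). The same construction is then used twice. With one factor, it shows that $\eta^u(x)=\psi^u|_x$, because a variety swept out by affine lines has no logarithmic top forms (Section \ref{secb}). With two factors, it computes $p^w_{u,v}$, and cutting by a general section of a vector bundle gives the sign (Section \ref{secc}).

The main differences from [Ku] are the following.

(1) The thick flag variety enters only through its standard charts. We need neither its $K$-theory, nor the dualizing sheaves of opposite Schubert varieties, nor any local Ext or Tor vanishing on it.

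(2) Every intersection we take is a transverse intersection of smooth varieties. We use nothing about normality, the Cohen-Macaulay property or rational singularities, even for Schubert varieties. In particular the theorems of Kumar-Schwede and Elkik are not needed.

(3) There is no mixing group. Generic smoothness replaces Sierra's transversality theorem. The absolute Kawamata-Viehweg theorem replaces the relative one and the semicontinuity argument.

(4) That $p^w_{u,v}$ is a polynomial in the $e^{-\alpha_i}$ comes out of the proof. In [Ku] it is imported from [GK].

Apart from basic facts on $G$, the inputs are functorial resolution of singularities, Kawamata-Viehweg vanishing and the Lefschetz fixed point formula. They are stated in Section \ref{notation}. No result proved in [Ku] is used.

Several ideas are borrowed. Obtaining the sign from Kawamata-Viehweg vanishing on a general intersection is due to Brion [B]. Passing to bundles over products of projective spaces, on which positive weights give globally generated line bundles, is due to Anderson [A] and to [AGM]. Our Theorem \ref{tech}(c) is a version of [AGM, Theorem 4.1] for smooth pairs over a representation; see also Weber [W, Theorem 3.2]. The charts are those of Kazhdan-Lusztig [KL], and Knutson-Woo-Yong [KWY] used them to reduce local questions on Richardson varieties to slices. The class $\eta^u(x)$ is the value at $y=0$ of a motivic Chern class in the sense of Brasselet-Sch\"urmann-Yokura [BSY], although we do not use that theory. For finite dimensional $G$, its relation to ideal sheaves of Schubert boundaries is known [AMSS], and the sign of the topological Euler characteristic of a general intersection of cells was found by Sch\"urmann-Simpson-Wang [SSW].

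\section{Notation and standard results}\label{notation}

Varieties are complex and reduced, and may be reducible or empty. An \emph{snc divisor} is a reduced divisor with simple normal crossings. A morphism is \emph{generically finite} if it is quasi-finite on a dense open subset of its source. For a smooth $T$-variety $S$, let $K_T(S)$ be the Grothendieck group of equivariant coherent sheaves. For $\ce\in K_T(S)$ and a fixed point $s$, write $\ce|_s\in R(T)$ for the pull-back to $s$. If $V$ is a $T$-module, then $K_T(V)=R(T)\cdot[\co_V]$.

We take $G$ completed along the negative roots, with standard Borel subgroups $B,B^-$ and unipotent radicals $U,U^-$. The ind-variety $X=G^{\min}/B$ lies in the thick flag variety $\bar X=G/B$. For $x\in W$ we also write $x$ for the point $xB$, and we set
\[
C_x=Ux,\qquad X_x=\overline{C_x},\qquad C^x=U^-x,\qquad \Omega_x=xU^-B/B .
\]
The characters $e^{\alpha_1},\dots,e^{\alpha_r}$ identify $T$ with $(\bc^*)^r$. Let $\lambda(t)=(t,\dots,t)\in T$. We use the following basic facts (cf.\ [K, Chapters 6 and 7] and [Ka, \S4]).

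\begin{itemize}
\item[(F1)] The set $\Omega_x$ is open in $\bar X$. Put $U^x=U^-\cap xU^-x^{-1}$ and $U_x=U\cap xU^-x^{-1}$. The two maps $U^x\times U_x\to\Omega_x$ given by $(a,b)\mapsto abx$ and $(a,b)\mapsto bax$ are $T$-equivariant isomorphisms of schemes. They identify $U^x$ with $C^x$, and $U_x$ with $C_x\simeq\bc^{\ell(x)}$. In particular $C^x$ is closed in $\Omega_x$, and $\lambda(t)$ contracts $C^x$ to $x$ as $t\to\infty$. The only $\lambda$-fixed point of $C_x$ is $x$.

\item[(F2)] A reduced word for $w$, fixed once and for all, gives the Bott-Samelson-Demazure-Hansen resolution $\theta_w:Z_w\to X_w$. It is $B$-equivariant and is an isomorphism over $C_w$. The variety $Z_w$ is smooth, irreducible and projective of dimension $\ell(w)$, with finitely many $T$-fixed points.

\item[(F3)] For each $u\in W$ there is a line bundle $\cl_u$ on $X$, equivariant for $T$ and $U$ and ample on every $X_w$, with a $T$-invariant section $\sigma_u$ whose non-vanishing locus is $\Omega_u\cap X$. Indeed, embed $X$ in the projective space of the integrable module with a regular dominant highest weight $\rho$. Take $\cl_u=\co(1)\otimes\bc_{u\rho}$, and let $\sigma_u$ be the coordinate of extremal weight $u\rho$.

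\item[(F4)] The group $U$ acts on $Z_w$, on $X_w$ and on the bundles $\cl_u|_{X_w}$ through a finite dimensional unipotent quotient $N=N_w$, on which $T$ acts by conjugation. The exponential map identifies $N$ with a $T$-module whose weights are positive roots.
\end{itemize}

\begin{definition}\label{psi}
By [KK, Propositions 3.35 and 3.36], $K_T(Z_w)\simeq\Ktop(Z_w)$, and for $\psi\in\Ktop(X)$ the Euler characteristic $\chi_T(Z_w,\theta_w^*\psi)$ does not depend on the reduced word. The element $\psi^u$ is characterized by $\chi_T(Z_w,\theta_w^*\psi^u)=\delta_{u,w}$ for all $w\in W$. Every $\psi$ is a unique, possibly infinite, $R(T)$-linear combination of the $\psi^w$, and the coefficient of $\psi^w$ is $\chi_T(Z_w,\theta_w^*\psi)$.
\end{definition}

For a function $\phi:W\to R(T)$, define an element of the fraction field of $R(T)$ by
\[
\chi_w(\phi)=\sum_{z\in Z_w^T}\frac{\phi(\theta_w(z))}{\prod_\beta(1-e^{-\beta})},
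\]
where $\beta$ runs over the weights of the tangent space of $Z_w$ at $z$. The Lefschetz formula [CG, \S5.11] says that
\begin{equation}\label{lef}
\chi_T(Z_w,\ce)=\chi_w(\phi)\quad\text{if $\ce\in K_T(Z_w)$ and $\ce|_z=\phi(\theta_w(z))$ for all $z\in Z_w^T$.}
\end{equation}
Regard $\psi^u$ as the function $x\mapsto\psi^u|_x$. Then Definition \ref{psi} gives
\begin{equation}\label{const}
\chi_w(\psi^u)=\delta_{u,w},\qquad p^w_{u,v}=\chi_w(\psi^u\psi^v).
\end{equation}

We use Hironaka's theorem in its functorial form [Ko, Theorems 3.35, 3.36 and Proposition 3.9.1]. To obtain the statement below, resolve the closure of $A$ and then principalize the ideal of the complement of $A$.

\begin{theorem}\label{res}
To each smooth, locally closed, equidimensional subvariety $A$ of a smooth variety $S$, one can assign a smooth variety $\wh A$ containing $A$ as a dense open subset, and a projective morphism $\wh A\to S$ extending the inclusion, such that:

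(a) $\partial A:=\wh A\setminus A$ is an snc divisor.

(b) If $S'\to S$ is a smooth morphism and $A'$ is the preimage of $A$, then $\wh{A'}=S'\times_S\wh A$.

(c) Any action of $T$ on $S$ which preserves $A$ lifts to $\wh A$.
\end{theorem}

The preimage of $A$ in $\wh A$ is $A$ itself. The identification in (b) is the identity on the dense subset $A'$, so it is equivariant when $S'\to S$ is equivariant.

\begin{theorem}[Kawamata-Viehweg]\label{kv}
Let $F$ be a smooth projective variety of pure dimension $n$. Let $f:F\to Y$ be a generically finite morphism to a projective variety with an ample line bundle $L$. If an snc divisor $D\subset F$ is the zero set of a section of $f^*L$, then $H^i(F,\co(-D))=0$ for $i\ne n$, and $H^n(F,\co(-D))$ is dual to $H^0(F,\omega_F(D))$.
\end{theorem}

Indeed, the divisor $D'$ of the section is nef and big on each component of $F$. For small rational $\epsilon>0$, the coefficients of $D-\epsilon D'$ lie in $[0,1)$. So [KM, Theorem 2.64] gives the vanishing, and the last assertion is Serre duality.

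\section{Geometric identification of the structure constants and statement of the main technical result}

For $u,x\in W$, put $C^u_x=C^u\cap C_x$.

\begin{lemma}\label{slice}
(a) $C^u_x$ is smooth of pure codimension $\ell(u)$ in $C_x$, or is empty.

(b) There is a $T$-equivariant retraction $p_x:\Omega_x\to C_x$ such that $p_x^{-1}(C^u_x)=C^u\cap\Omega_x$ as sets, for all $u\in W$.
\end{lemma}

\begin{proof}
(a) The group $U_u$ preserves $C_x$. Hence the second isomorphism of (F1), taken at $u$, identifies $C^u_x\times U_u$ with the open subset $\Omega_u\cap C_x$ of $C_x$.

(b) Using the first isomorphism of (F1), set $p_x(abx)=bx$. The points $abx$ and $bx$ lie in the same $U^-$-orbit.
\end{proof}

\begin{definition}\label{eta}
Let $\nu:\wh{C^u_x}\to C_x$ be the morphism given by Theorem \ref{res}. Define $\eta^u:W\to R(T)$ by
\[
\eta^u(x)=\bigl[R\nu_*\co(-\partial C^u_x)\bigr]\big|_x .
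\]
\end{definition}

\begin{definition}\label{adm}
Let $V$ be a $T$-module. An \emph{admissible pair} over $V$ consists of a smooth equidimensional $T$-variety $P$, with a projective equivariant morphism $\pi:P\to V$, and an snc divisor $D\subset P$. We require that there be a projective $T$-variety $Y$, an equivariant ample line bundle $L$ on $Y$ and an equivariant morphism $f:P\to Y$ such that

(i) $(\pi,f):P\to V\times Y$ is generically finite, and

(ii) $D$ is the zero set of a $T$-invariant section of $f^*L$.

\noindent
The \emph{class} of the pair is the element $\kappa\in R(T)$ with $[R\pi_*\co(-D)]=\kappa\cdot[\co_V]$. Its \emph{relative dimension} is $\dim P-\dim V$, which may be negative. The empty pair has class $0$ and is allowed any relative dimension.
\end{definition}

The three parts of the next theorem are proved in Sections \ref{seca}, \ref{secb} and \ref{secc}.

\begin{theorem}\label{tech}
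(a) For $w,u_1,\dots,u_m\in W$, there is an admissible pair over $N_w^m$ of relative dimension $\ell(w)-\sum_k\ell(u_k)$ and of class $\chi_w(\eta^{u_1}\cdots\eta^{u_m})$.

(b) $\eta^u(x)=\psi^u|_x$ for all $u,x\in W$.

(c) Suppose that all weights of $V$ lie in $\sum_i\bz_+\alpha_i$. If an admissible pair over $V$ has relative dimension $d$ and class $\kappa$, then $(-1)^d\kappa\in\bz_+[e^{-\alpha_1}-1,\dots,e^{-\alpha_r}-1]$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{const} and (b), $p^w_{u,v}=\chi_w(\eta^u\eta^v)$. By (a), this is the class of an admissible pair over $N_w^2$ of relative dimension $\ell(w)-\ell(u)-\ell(v)$. By (F4), part (c) applies.
\end{proof}

\section{Desingularization of the incidence variety and proof of Theorem \ref{tech}(a)}\label{seca}

Write $Z=Z_w$, $\theta=\theta_w$, $V=N^m$ and $S=V\times Z$. For $1\le k\le m$, consider the $T$-equivariant morphism
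\[
a_k:S\to X_w,\qquad a_k(g_1,\dots,g_m,z)=g_k\theta(z).
\]
Put $M_k=a_k^{-1}(C^{u_k})$, with its reduced structure, and $M=M_1\cap\dots\cap M_m$.

\begin{lemma}\label{cover}
There is a cover of $S$ by $T$-stable open sets $S_z\ni(1,z)$, indexed by $z\in Z^T$, with the following property. For $x=\theta(z)$, the map $q=(p_xa_1,\dots,p_xa_m):S_z\to C_x^m$ is defined, and $(q,\mathrm{pr}_Z):S_z\to C_x^m\times Z$ is smooth.
\end{lemma}

\begin{proof}
Let $S_z$ be the set of points of $\bigcap_k a_k^{-1}(\Omega_x)$ at which $(q,\mathrm{pr}_Z)$ is smooth. It is open and $T$-stable. On $V\times\{z\}$, the map $q$ is the orbit map $(g_k)\mapsto(g_kx)$, which is a submersion onto $C_x^m$. Hence $(1,z)\in S_z$.

The complement of $\bigcup_zS_z$ is closed and $T$-stable. Suppose it is nonempty. As $t\to0$, $\lambda(t)$ moves every point of $S$ to a limit in $\{1\}\times Z$. So the complement meets this projective variety, and therefore contains a $T$-fixed point $(1,z)$. This is a contradiction.
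\end{proof}

By Lemma \ref{slice}(b), $M_k\cap S_z$ is the preimage of $C^{u_k}_x$ under the smooth morphism $p_xa_k$. Hence $M_k$ is smooth of pure codimension $\ell(u_k)$ in $S$, and Theorem \ref{res} applies to it. Define
\[
P=\wh{M_1}\times_S\cdots\times_S\wh{M_m},
\]
with its projective morphism $\mu:P\to S$. Let $D$ be the sum of the pull-backs of the divisors $\partial M_k$, so that $P\setminus D=M$. Let $\pi:P\to V$ and $f:P\to X_w$ be induced by $\mathrm{pr}_V$ and $\theta\circ\mathrm{pr}_Z$. By Theorem \ref{res}(b),
\begin{equation}\label{local}
\mu^{-1}(S_z)=S_z\times_{C_x^m}\Bigl(\wh{C^{u_1}_x}\times\dots\times\wh{C^{u_m}_x}\Bigr),
\end{equation}
and over $S_z$ the divisor $D$ is the pull-back of the boundary of the product. We read off the assertions from \eqref{local}.

\medskip\noindent\emph{Smoothness.}
Since $q$ is smooth, $P$ is smooth of pure dimension $\dim S-\sum_k\ell(u_k)$, and $D$ is an snc divisor. Since $(q,\mathrm{pr}_Z)$ is smooth, the map $P\to Z$ is smooth, hence open. Therefore
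\begin{equation}\label{dense}
M\cap\bigl(V\times\theta^{-1}(C_w)\bigr)\ \text{ is dense in }P.
\end{equation}

\noindent\emph{Admissibility.}
The map $(\pi,f)$ is injective on the open set \eqref{dense}, which gives (i). The subvariety $M_k$ is closed in $a_k^{-1}(\Omega_{u_k})$. So by (F3), $\partial M_k$ is the zero set of the pull-back of $a_k^*\sigma_{u_k}$ to $\wh{M_k}$. The action of $N$ on $\cl_{u_k}|_{X_w}$ identifies $a_k^*\cl_{u_k}$ with $\mathrm{pr}_Z^*\theta^*\cl_{u_k}$, $T$-equivariantly. Thus (ii) holds with $Y=X_w$, $L=\bigotimes_k\cl_{u_k}$ and the section $\prod_ka_k^*\sigma_{u_k}$.

\medskip\noindent\emph{The class.}
Let $\ce=[R\mu_*\co(-D)]\in K_T(S)$. Flat base change along $q$ in \eqref{local} and the K\"unneth formula give
\[
\ce|_{(1,z)}=\prod_k\eta^{u_k}(\theta(z))\qquad\text{for }z\in Z^T.
\]
The class of $(P,D)$ is the restriction of $(\mathrm{pr}_V)_*\ce$ to $1\in V$, which is $\chi_T(Z,\ce|_{\{1\}\times Z})$. By \eqref{lef}, this equals $\chi_w(\eta^{u_1}\cdots\eta^{u_m})$. This proves Theorem \ref{tech}(a).\qed

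\section{Identification of the Kostant-Kumar basis and proof of Theorem \ref{tech}(b)}\label{secb}

\begin{lemma}\label{ruled}
Let $A$ be the complement of an snc divisor $\partial A$ in a smooth irreducible projective variety $\wh A$. Suppose that $\bc^*$ acts nontrivially on $A$, and that $\lim_{t\to\infty}t\cdot a$ exists in $A$ for every $a\in A$. Then $H^0(\wh A,\omega(\partial A))=0$.
\end{lemma}

\begin{proof}
Choose a smooth irreducible locally closed hypersurface $Q\subset A$ which is transverse to a one dimensional orbit at some point. The rational map $\phi:\bp^1\times Q\dashrightarrow\wh A$, $(t,a)\mapsto t\cdot a$, is generically \'etale. Its indeterminacy locus has codimension at least two, so $\phi$ becomes a morphism after shrinking $Q$. By hypothesis, $\phi^{-1}(\partial A)\subset\{0\}\times Q$.

Logarithmic forms pull back to logarithmic forms. So a section of $\omega(\partial A)$ pulls back to a section of $\omega_{\bp^1\times Q}(\{0\}\times Q)$. This bundle has degree $-1$ on each line $\bp^1\times\{a\}$. Hence the pull-back is zero, and so is the original section.
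\end{proof}

We first show that
\begin{equation}\label{dual}
\chi_w(\eta^u)=\delta_{u,w}\qquad\text{for all }u,w\in W.
\end{equation}
Take $m=1$ and $u_1=u$ in Section \ref{seca}, and let $A=\theta^{-1}(C^u)\subset Z$. The map $(g,z)\mapsto(g,gz)$ is a $T$-equivariant automorphism of $N\times Z$ over $N$, and it carries $M$ onto $N\times A$. So $A$ is smooth of pure dimension $\ell(w)-\ell(u)$, or is empty. By Theorem \ref{res}(b), $(P,D)\simeq(N\times\wh A,N\times\partial A)$ over $N$. Theorem \ref{tech}(a) now reads
\[
\chi_w(\eta^u)=\chi_T(\wh A,\co(-\partial A)).
\]
By \eqref{dense}, every component of $A$ meets $\theta^{-1}(C_w)\simeq C_w$.

If $u=w$, it follows that $A$ is the single point $C^w\cap C_w=\{w\}$. Hence $\chi_w(\eta^w)=1$.

Let $u\ne w$. The only $\lambda$-fixed point of $C_w$ is not in $C^u$, so $\lambda$ acts nontrivially on every component of $A$. For $a\in A$, the limit of $\lambda(t)a$ as $t\to\infty$ exists in $Z$. It lies over $u$ by (F1), so it belongs to $A$. Lemma \ref{ruled}, applied to each component, gives $H^0(\wh A,\omega(\partial A))=0$. The map $\wh A\to X_w$ is generically finite, and $\partial A$ is the zero set of the pull-back of $\sigma_u$. By Theorem \ref{kv}, all cohomology of $\co(-\partial A)$ vanishes. This proves \eqref{dual}.

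Every point of $Z_w^T$ lies over some $x\le w$, and exactly one lies over $w$. So for any function $\phi$, the value $\phi(w)$ is determined by $\chi_w(\phi)$ and the values $\phi(x)$ with $x<w$. Comparing \eqref{const} with \eqref{dual}, we get $\eta^u(w)=\psi^u|_w$ by induction on $\ell(w)$. This proves Theorem \ref{tech}(b).\qed

\section{Study of a general section and proof of Theorem \ref{tech}(c)}\label{secc}

Let $(P,D)$, $\pi$, $f$, $Y$ and $L$ be as in Definition \ref{adm}. Put $x_i=e^{-\alpha_i}-1$, and expand the Laurent polynomial $\kappa$ as a power series
\[
\kappa=\sum_{\bj\in\bz_+^r}\kappa_\bj\,x_1^{j_1}\cdots x_r^{j_r},\qquad\kappa_\bj\in\bz .
\]
We show that $(-1)^d\kappa_\bj\ge0$ for each $\bj$, and then that the sum is finite.

\medskip\noindent\emph{The coefficient as an Euler characteristic.}
Fix $\bj$ and put $|\bj|=\sum_ij_i$. Let $T$ act on $E=\prod_i(\bc^{j_i+1}\setminus\{0\})$, through $e^{\alpha_i}$ on the $i$-th factor. The quotient is $\bp=\prod_i\bp^{j_i}$. For a $T$-variety $S$, the quotient $S_\bp=(E\times S)/T$ is a Zariski locally trivial bundle over $\bp$ with fiber $S$. We use the same subscript for the induced maps, sheaves and classes. Line bundles on the smooth variety $P$ can be $T$-linearized, so $\pi_\bp:P_\bp\to V_\bp$ is projective.

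Let $H_i\subset\bp$ be the preimage of a hyperplane of $\bp^{j_i}$ (empty if $j_i=0$), and let $H=\sum_iH_i$. The character $e^{\alpha_i}$ induces the line bundle $\co(H_i)$, so $x_i$ induces the class $-[\co_{H_i}]$. Since $\chi(\bp^a,\co(-1))=\delta_{a,0}$, we obtain
\begin{equation}\label{coef}
\chi\bigl(\bp,\kappa_\bp\cdot[\co(-H)]\bigr)=(-1)^{|\bj|}\kappa_\bj .
\end{equation}

\noindent\emph{A general section.}
By the hypothesis on the weights, the vector bundle $V_\bp$ is globally generated. Let $\Sigma=H^0(\bp,V_\bp)$. The evaluation map $\Sigma\times\bp\to V_\bp$ is a surjection of vector bundles, hence is smooth. Therefore
\[
\mathcal F=(\Sigma\times\bp)\times_{V_\bp}P_\bp
\]
is smooth over $P_\bp$. It has pure dimension $\dim\Sigma+n$, where $n=d+|\bj|$. The divisor $D_\bp$ and the preimage of $H$ together form an snc divisor on $P_\bp$, which pulls back to an snc divisor on $\mathcal F$.

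The fiber of $\mathcal F$ over $s\in\Sigma$ is the projective scheme $F=\pi_\bp^{-1}(s(\bp))$. Apply generic smoothness to $\mathcal F\to\Sigma$ and to each stratum of the snc divisor. For general $s$, we find that $F$ is smooth of pure dimension $n$ or is empty, and that the divisor cuts out an snc divisor $\partial F$ on $F$.

The codimension of $F$ in $P_\bp$ is $\dim V$. So local equations of $s(\bp)$ in $V_\bp$ pull back to a regular sequence, and $R\pi_{\bp*}$ commutes with derived restriction to $s(\bp)$. The class $[R\pi_{\bp*}\co(-D_\bp)]$ is the pull-back of $\kappa_\bp$ to $V_\bp$. By the projection formula and \eqref{coef},
\begin{equation}\label{euler}
\chi(F,\co(-\partial F))=(-1)^{|\bj|}\kappa_\bj .
\end{equation}

\noindent\emph{The sign.}
We check the hypotheses of Theorem \ref{kv} for $f_\bp:F\to Y_\bp$. Let $P'\subset P$ be the locus where $(\pi,f)$ is not quasi-finite. By (i), it is closed, $T$-stable and nowhere dense. The preimage of $P'_\bp$ in $\mathcal F$ is then nowhere dense, so for general $s$ it meets $F$ in dimension less than $n$. The map $F\to Y_\bp$ is the base change of $(\pi,f)_\bp$ along $s$. It is therefore quasi-finite outside $P'_\bp$, and so is generically finite.

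For large $k>0$, the bundle $L_\bp\otimes\co(kH)$ is ample on $Y_\bp$. Multiply the section in (ii) by the $k$-th power of the equation of $H$. This gives a section of the pull-back of that bundle to $F$, with zero set $\partial F$. Theorem \ref{kv} and \eqref{euler} now yield
\begin{equation}\label{genus}
(-1)^d\kappa_\bj=\dim H^0(F,\omega_F(\partial F))\ge0 .
\end{equation}

\noindent\emph{Finiteness.}
Write $(-1)^d\kappa=h(1+x_1,\dots,1+x_r)$, where $h(y_1,\dots,y_r)$ is a Laurent polynomial. Its expansion in the $x_i$ converges when all $|x_i|<1$, and has nonnegative coefficients by \eqref{genus}. Hence on this polydisc
\[
|h(1+x_1,\dots,1+x_r)|\le h(1+|x_1|,\dots,1+|x_r|)\le h(2,\dots,2).
\]
If $h$ involved a negative power of $y_i$, it would be unbounded as $x_i\to-1$, for general fixed values of the other variables. So $h$ is a polynomial, and only finitely many $\kappa_\bj$ are nonzero. This proves Theorem \ref{tech}(c), and completes the proof of Theorem \ref{main}.\qed

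\begin{remark}
Formula \eqref{genus} interprets the coefficients. The coefficient of $x_1^{j_1}\cdots x_r^{j_r}$ in $(-1)^{\ell(u)+\ell(v)+\ell(w)}p^w_{u,v}$ is the number of linearly independent logarithmic top forms on the smooth variety
\[
F\setminus\partial F=\bigl\{(t,z)\in\bc^{|\bj|}\times Z_w:\ g_1(t)\theta_w(z)\in C^u,\ \ g_2(t)\theta_w(z)\in C^v\bigr\}.
\]
Here $(g_1,g_2):\bc^{|\bj|}\to N_w^2$ is the restriction of the general section $s$ to $\bp\setminus H$.
\end{remark}

\end{document}
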